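# Highest weights of the $(r,s)$ Airy ideals and the classification of $(r,s)$-connections of topological type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $s\ge2$, the shifted $(r,s)$ Airy ideals of Belliard, Bouchard, Kramer and Nelson have one free highest-weight parameter if $r\equiv1 \pmod s$, and none otherwise. We construct Airy ideals with $\lceil r/s\rceil$ free parameters whenever $r\equiv\pm1\pmod s$, and prove that they exhaust the graded deformations that are linear in the $\mathcal W$-modes. Their partition functions are $r$-KdV tau functions, and their quantum curves include the normal-ordered quantization. For all coprime $r,s\ge 2$ we also classify the $(r,s)$-connections of topological type, and determine exactly which operator orderings they realize.

## 1. Introduction and results

### 1.1 Previous results

The $(r,s)$ spectral curve is $x=z^r$, $\omega_{0,1}=rz^{s-1}dz$.

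- Borot, Bouchard, Chidambaram, Creutzig and Noshchenko [BBCCN] showed that topological recursion on this curve comes from a $\mathcal W(\mathfrak{gl}_r)$ Airy ideal exactly when $r\equiv\pm1\pmod s$. The partition function has highest weight zero.
- Belliard, Bouchard, Kramer and Nelson [BBKN] shifted the zero modes. For $s=1$ all $r$ weights are free, so we assume $s\geq 2$. They then obtain one free series $S_1$ if $r\equiv1\pmod s$, and none if $r\equiv-1\pmod s$ with $s\ge3$. They derive a shifted recursion and a quantum curve, and prove that these conditions suffice for the associated connection to be of topological type. For $1<s<r-1$, normal ordering is not among their quantum curves.
- Bouchard, Chidambaram, Giacchetto and Shadrin [BCGS] showed that the $\Theta^{r,s}$ potential is an $r$-KdV tau function with one specific highest weight. Its $\mathcal W$-constraints do not determine it for $1<s<r-1$.
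- Borot, Bouchard and Datta [BBD] constructed *partial* Airy ideals from partitions and zero-mode shifts. Their partition functions depend on an arbitrary initial condition.

The new ingredient here is to deform the negative-mode constraints together with the zero modes.

Throughout, $r,s\ge2$ are coprime, $R=\mathbb C[[\hbar]]$, $K=\mathbb C((\hbar))$, $\theta=x\partial_x$, $\zeta=e^{2\pi i/r}$ and $n_+=\max(n,0)$. A polynomial over $R$ is *distinguished* if it is monic and its other coefficients lie in $\hbar R$.

### 1.2 Airy ideals

Let $\partial_k=\partial/\partial t_k$. For $k\ge1$ put $J_k=\hbar^2\partial_k$ and $J_{-k}=kt_k$, and let $J_0\in\hbar R$ be a scalar. The twisted representation of $\mathcal W(\mathfrak{gl}_r)$ is given by
$$J(z)=z^s+\frac1r\sum_{k\in\mathbb Z}J_kz^{-k},\qquad \mathcal P=\prod_{\mu=0}^{r-1}\bigl(w-J(\zeta^\mu z)\bigr)=\sum_{l\in\mathbb Z}x^l\mathcal P_l(w),\tag{1.1}$$
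where $\mathcal P_l=\sum_i(-1)^iW^i_{-l}w^{r-i}$. Products of currents are evaluated by Wick's rule with contraction $\hbar^2z_1z_2/r^2(z_1-z_2)^2$. For $Z=e^{F/\hbar^2}$ write $\langle O\rangle=Z^{-1}(OZ)$. For $l\ge0$ put $d_l=\lfloor r(s-l)/s\rfloor_+$.

**Definition.** A *linear system* consists of a distinguished polynomial $p_0(w)$ of degree $r$ and, for each $l\ge1$, the $R$-span $U_l$ of polynomials
$$u_{l,j}=w^j+(\text{an element of }\hbar R[w]\text{ of degree}<d_l),\qquad d_l\le j<r.$$
We let $J_0$ be the sum of the roots of $p_0$. A *solution* is a series $F\in R[[t]]$ with $F(0)=0$, $F|_{\hbar=0}=O(t^3)$ and
$$\langle\mathcal P\rangle\in p_0+\sum_{l\ge1}x^l\,U_l[[t]].\tag{1.2}$$

Thus $Z$ is a highest weight vector whose weights are, up to sign, the coefficients of $p_0$. The shifted constraints of [BBKN] are the case $u_{l,j}=w^j$. The correlators of a solution, with $g\in\frac12\mathbb N$, are defined by
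$$\sum_g\hbar^{2g}\omega_{g,n}=\sum_{k_i\geq1}\partial_{k_1}\!\cdots\partial_{k_n}F(0)\prod_i\frac{dz_i}{z_i^{k_i+1}}+\delta_{n,1}(rz_1^s+J_0)\frac{dz_1}{z_1}+\delta_{n,2}\frac{dz_1dz_2}{(z_1-z_2)^2}.$$

**Theorem A.** *The constraints of a linear system generate an Airy ideal if and only if both of the following hold.*

1. *$r=ms+\rho$ with $m\ge0$ and $\rho\in\{1,s-1\}$.*
2. *There are a distinguished polynomial $f$ of degree $m$ and $\alpha\in\hbar R$ such that, with*
$$p_l=f(w)^{(s-l)_+}(w-\alpha)^{(\rho-l)_+}\qquad(l\ge0),\tag{1.3}$$
*the weight polynomial is $p_0$, and $U_l$ consists of the multiples of $p_l$ of degree $<r$.*

*In this case the correlators are symmetric and are computed by the recursion (2.2), and $Z$ is an $r$-KdV tau function. The wave function $\phi_0$, built from the correlators as in [BBKN], satisfies*
$$\prod_{l=0}^{s-1}f(\hbar\theta-l\hbar)\prod_{l=0}^{\rho-1}(\hbar\theta-\alpha-l\hbar)\;\phi_0=x^s\phi_0.\tag{1.4}$$

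There are $m+1=\lceil r/s\rceil$ free series, one of which accounts for translation of $w$. Distinct pairs $(f,\alpha)$ give distinct highest weights. The ideals of [BBKN] are those with $f=w^m$ and, when $\rho>1$, also $\alpha=0$.

### 1.3 Connections

An *$(r,s)$-connection* is a system $\hbar\theta\phi=A(x)\phi$ for $\phi=(\phi_0,\dots,\phi_{r-1})^T$ of the form
$$\hbar\theta\phi_j=\phi_{j+s}+\sum_{0\le i<j+s}\beta_{ji}\phi_i,\qquad \beta_{ji}\in\hbar R,\qquad \phi_{i+r}:=x\phi_i.\tag{1.5}$$
These deformations of the $(r,s)$ Higgs field are Fuchsian at $0$ and keep its leading term at $\infty$. After reordering the basis, the connections shown to be of topological type in [BBKN] have $\beta_{00}=S_1$ and all other $\beta_{ji}=0$.

We also view (1.5) as a module $M=\bigoplus_{j\ge0}R\phi_j$ with operators $x$ and $D=\hbar\theta$ satisfying $[D,x]=\hbar x$. Two connections are *equivalent* if they differ by a constant lower unitriangular change of basis over $K$.

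By Lemma 3.1 there is a unique formal solution $\phi=\chi(z)\exp(\hbar^{-1}\int h\,dx/x)$ with $h(z)$ monic of degree $s$ and $\chi_j=z^j(1+O(z^{-1}))$. We call $\phi_0$ its wave function. Let $\Psi$ have columns $\chi(\zeta^\mu z)$, and let $\chi^*$ be row $0$ of $\Psi^{-1}$. The determinantal amplitudes are
$$\Omega_1=\chi^*A\chi\,\frac{dx}{\hbar x},\qquad \Omega_n=-\sum_{n\text{-cycles }\sigma}\ \prod_{i=1}^n\frac{\chi^*(z_i)\chi(z_{\sigma(i)})}{x_i-x_{\sigma(i)}}dx_i\quad(n\ge2).$$
Up to overall signs, these are the amplitudes of [BEM1, BBKN]. The connection is of *topological type* if:

- the $\hbar$-coefficients of the $\Omega_n$ are rational;
- their poles lie at $z_i=0,\infty$, except that $[\hbar^0]\Omega_2=dz_1dz_2/(z_1-z_2)^2$;
- $\Omega_n=O(\hbar^{n-2})$.

**Standard connections.** Write $r=ms+k\rho$ with $m\ge0$, $k\ge1$ and $\rho\in\{1,s-1\}$. Choose $\alpha\in\hbar R$ and distinguished polynomials $f,V$ of degrees $m,s-1$. On $M=R[y]$ put
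$$\begin{array}{lll}\text{type I }(\rho=1):&C=y,& D=y\bigl(V(y)+\tfrac\hbar k\partial_y\bigr)+\alpha,\\[2pt] \text{type II }(\rho=s-1):&C=V(y)-\tfrac\hbar k\partial_y,& D=Cy+\alpha,\end{array}$$
and in both cases $x=f(D)C^k$. Then $[D,C]=\frac\hbar kC$, and the $R[x]$-basis $1,y,\dots,y^{r-1}$ defines an $(r,s)$-connection.

**Theorem B.** *For all coprime $r,s\ge2$, an $(r,s)$-connection is of topological type if and only if it is equivalent to a standard connection. The correlators of Theorem A are the coefficients of the amplitudes of the standard connection with $k=1$ and $V=y^{s-1}$.*

For $s<r$, an *ordering* is a word in $r-s$ letters $x$ and $r$ letters $\hbar\partial_x$. It can be written as $\mathcal O=x^{-s}\prod_{i=1}^r(\hbar\theta-\hbar c_i)$ with $c_i\in\mathbb Z$. A *string* is a set of consecutive integers.

**Corollary C.**

1. *If only the zero modes are shifted, the sufficient conditions of [BBKN] for an Airy ideal are also necessary.*
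2. *The operator $\mathcal O-1$ annihilates the wave function of some $(r,s)$-connection of topological type if and only if $r=ms+\rho$ with $\rho\in\{1,s-1\}$ and the multiset $\{c_i\}$ splits into $m$ strings of length $s$ and one of length $\rho$. All these orderings occur in Theorem A.*
3. *In particular, $\hbar^rx^{r-s}\partial_x^r-1$ occurs for every $s<r$ with $r\equiv\pm1\pmod s$. No ordering occurs if $r\not\equiv\pm1\pmod s$.*

Theorem A does not address constraints nonlinear in the $W^i_k$. Theorem B does not address higher-order poles at $x=0$.

## 2. The recursion

The map $a(l,j)=s(r-1)-rl-sj$ is a bijection $\mathbb Z\times\{0,\dots,r-1\}\to\mathbb Z$. We have $a(l,j)\ge0$ exactly when $l<0$ or $j<d_l$. Expanding (1.1) around $J=z^s$ gives
$$\mathcal P=w^r-x^s-\sum_{l,j}J_{a(l,j)}x^lw^j+\mathcal P^{\ge2},\tag{2.1}$$
where $\mathcal P^{\ge2}$ collects the terms with at least two modes, contracted or not. Put
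$$\mathcal S=p_0-w^r+\sum_{l=1}^{s-1}x^l\sum_{j=d_l}^{r-1}(u_{l,j}-w^j)\,[w^j]\mathcal P_l .$$
Then (1.2) says that $Z$ is annihilated by the operators
$$H_a=J_a-[x^lw^j](\mathcal P^{\ge2}-\mathcal S),\qquad a=a(l,j)\ge1.$$
The operator $H_0$ vanishes by our choice of $J_0$. Equivalently,
$$\sum_{a\ge1}z^{-a}\partial_aF=\Bigl[z^{-s(r-1)}\langle\mathcal P^{\ge2}-\mathcal S\rangle\big|_{w=z^s}\Bigr]_{<0}.\tag{2.2}$$
For $\mathcal S=0$ this is the generating-series form of topological recursion. For $\mathcal S=p_0-w^r$ it is the shifted recursion of [BBKN].

In the variables $t'_k=t_k/\hbar$, the $H_a$ lie in the $\hbar$-adically completed Rees Weyl algebra and have the form $\hbar\,\partial/\partial t'_a+\hbar\cdot\text{const}+O(\hbar^2)$. They form a bounded family, because the mode indices in each monomial of $H_a$ sum to $a+O(1)$. So the left ideal $\mathcal I$ they generate is an Airy ideal precisely when $[\mathcal I,\mathcal I]\subseteq\hbar^2\mathcal I$.

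**Lemma 2.1.** *A linear system has at most one solution, and the solution modulo $\hbar^n$ depends only on the system modulo $\hbar^n$. A solution exists if and only if $\mathcal I$ is an Airy ideal.*

*Proof.* The right side of (2.2) is a sum of products of factors $t_k$, elements of $\hbar R$, and expressions $\hbar^{2i-2}\partial_{k_1}\cdots\partial_{k_i}F$. A first derivative never occurs alone. Grade by total degree in $(\hbar,t)$. The degree $d$ part of the right side then involves only parts of the $\partial_aF$ of degree $<d$. So (2.2) is a recursion on $2g-2+n$, with finitely many nonzero terms at each step. It contains no negative powers of $\hbar$, which proves the first assertion.

An Airy ideal annihilates a partition function, by the Kontsevich–Soibelman theorem ([KS]; [BBKN, §2.1]). This gives a solution.

Conversely, let $Z$ be a solution. By $\hbar$-adic division by the $H_a$, every operator is congruent modulo $\mathcal I$ to a multiplication operator. Hence $\mathcal I$ is the full annihilator of $Z$. For $O,O'\in\mathcal I$, the element $\hbar^{-2}[O,O']$ lies in the Rees algebra and annihilates $Z$, so it lies in $\mathcal I$. ∎

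## 3. The tau function of a connection

**Lemma 3.1.** *For an $(r,s)$-connection there are a unique monic $h\in K[z]$ of degree $s$ and unique $\chi_j\in z^j(1+z^{-1}K[[z^{-1}]])$ with $(\hbar\theta+h)\chi=A\chi$. The polynomial $h$ is distinguished, and $\chi_j/\chi_0\in z^j(1+\hbar z^{-1}\mathbb C[z^{-1}][[\hbar]])$.*

*Proof.* Put $\chi_j=z^ju_j\chi_0$ and $\eta=h+\hbar\theta\log\chi_0$. The equation becomes
$$z^{-s}\eta\,u+\hbar z^{-s}\theta u=(\Pi+\hbar z^{-1}\Gamma)u,\qquad u_0=1.\tag{3.1}$$
Here $\Gamma$ has entries in $R[z^{-1}]$, and $\Pi$ is the matrix of the $r$-cycle $j\mapsto j+s$. The eigenvalue $1$ of $\Pi$ is simple. Therefore the linearization at $z^{-s}\eta=1$, $u=(1,\dots,1)^T$ is invertible.

We can thus solve (3.1) uniquely order by order in $z^{-1}$ over $K$. We can also solve it order by order in $\hbar$, with corrections in $z^{-1}\mathbb C[z^{-1}]$. By uniqueness the two solutions agree. Finally, $\eta$ determines $h$ and $\chi_0$. ∎

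Let $\mathcal G\subset K((z^{-1}))$ be the $K[x]$-span of the $\chi_j$. It is a point of the big cell of the Sato Grassmannian. It is stable under $x$ and $\hbar\theta+h$, which are Kac–Schwarz operators [KaS].

Put $\xi=\sum t_kz^k$, $[z]=(z^{-k}/k)_{k\ge1}$ and $\partial=\hbar\partial_1$. We use the following standard algebraic facts [SS, Di, AZ], with the times rescaled by $\hbar$.

**(S1)** There is a unique $\psi=e^{\xi/\hbar}(1+O(z^{-1}))$ in $\mathcal G[[t]]$. An element $e^{\xi/\hbar}O(z^{-1})$ of $\mathcal G[[t]]$ is zero. Hence every element of $\mathcal G[[t]]\cap e^{\xi/\hbar}K[[t]]((z^{-1}))$ equals $O\psi$ for a unique $O\in K[[t]][\partial]$. The same holds with $t_2=t_3=\dots=0$.

**(S2)** We have $\psi=e^{\xi/\hbar}\tau(t-\hbar[z])/\tau(t)$ for a unique $\tau$ with $\tau(0)=1$. Since $x\mathcal G\subset\mathcal G$, it is an $r$-KdV tau function: if $x\psi=L\psi$, then
$$\hbar\partial_k\psi=(L^{k/r})_+\psi,\qquad \hbar\partial_kL=[(L^{k/r})_+,L].$$

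**(S3)** (Wick's theorem.) Put
$$\mathcal K(z_1,z_2)=\frac{\tau(t+\hbar[z_1]-\hbar[z_2])}{(z_1-z_2)\,\tau(t)}.$$
Then, for $Z=\tau$, we have $\langle J(z_1)\cdots J(z_n)\rangle=\det N$, where $N_{ii}=\langle J(z_i)\rangle$ and $N_{ij}=-\frac\hbar rz_i\mathcal K(z_i,z_j)$ for $i\neq j$. This remains true when a scalar function is added to $J$.

For a connection we set $F=\hbar^2\log\tau\in K[[t]]$ and define $\mathcal P$ using the current
$$J(z)=h(z)+\frac{\hbar(r-1)}{2r}+\frac1r\sum_{k\ne0}J_kz^{-k}.\tag{3.2}$$
Part (a) below is a version of the determinantal loop equations of [BE, BEM2].

**Proposition 3.2.**

(a) *$\langle\mathcal P\rangle=\det(w-A(x;t))$, where $A(x;t)$ has entries in $K[x][[t]]$ and $A(0;t)$ is conjugate to $A(0)$ over $K[[t]]$.*

(b) *The amplitudes are*
$$\Omega_n=\hbar^{n-2}\sum_{k_i\ge1}\partial_{k_1}\!\cdots\partial_{k_n}F(0)\prod_i\frac{dz_i}{z_i^{k_i+1}}+\delta_{n,1}\Bigl(\frac h\hbar+\frac{r-1}{2r}\Bigr)\frac{dx}x+\delta_{n,2}\frac{dz_1dz_2}{(z_1-z_2)^2}.$$

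(c) *The first and second derivatives of $F$ at $0$ lie in $\hbar R$. The connection is of topological type if and only if $F\in R[[t]]$.*

*Proof.* Put $\chi_j(t,z)=e^{-\xi/\hbar}\partial^j\psi$ for $0\le j<r$. Then $e^{\xi/\hbar}\chi(t,z)=T(x;t)\chi(z)$ for a matrix $T$ over $K[x][[t]]$. It is invertible because $T(x;0)$ is constant and unitriangular. Hence
$$(\hbar\theta+h+\theta\xi)\chi(t,z)=A(x;t)\chi(t,z),\qquad A(x;t)=TAT^{-1}+\hbar(\theta T)T^{-1}.\tag{3.3}$$
In particular $A(0;t)$ is conjugate to $A(0)$. Define $\Psi$ and $\chi^*$ from $\chi(t,z)$. We claim that
$$\mathcal K(z_1,z_2)=\frac{rz_1^{r-1}\chi^*(t,z_1)\chi(t,z_2)}{x_1-x_2}.\tag{3.4}$$

The numerator lies in $(z_1z_2)^{r-1}K[[t]][[z_1^{-1},z_2^{-1}]]$. It agrees with $(x_1-x_2)/(z_1-z_2)$ on each line $z_2=\zeta^\mu z_1$. So the right side of (3.4), like the left, differs from $1/(z_1-z_2)$ by an element of $(z_1z_2)^{-1}K[[t]][[z_1^{-1},z_2^{-1}]]$.

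Multiply both sides by $e^{\xi(z_2)/\hbar}$ and expand in $z_1^{-1}$. On the right, all coefficients lie in $\mathcal G[[t]]$. The same is true on the left, which becomes $\psi(t+\hbar[z_1],z_2)$ times a factor independent of $z_2$. So the difference vanishes by (S1).

Now let $z_2\to\zeta^\mu z_1$ in (3.4). For $\mu\ne0$ and $\mu=0$ respectively, we get
$$\hbar\chi^*(z)(\theta\chi)(\zeta^\mu z)=-\frac\hbar rz\,\mathcal K(z,\zeta^\mu z),\qquad \hbar\chi^*\theta\chi=\frac{\hbar(r-1)}{2r}+\frac1r\sum_{k\ge1} z^{-k}\partial_kF.$$
By (3.3), $\Psi^{-1}A(x;t)\Psi$ is therefore the matrix $N$ of (S3) at the points $\zeta^\mu z$. This proves (a), and (b) for $n=1$. For $n\ge2$, part (b) is the connected part of (S3) at $t=0$, combined with (3.4).

For (c), Lemma 3.1 shows that $\chi(z)\chi^*(z)$ has entries in $\mathbb C[z^{\pm1}][[\hbar]]$ and reduces to $(z^{i-j}/r)_{i,j}$ modulo $\hbar$. Hence, modulo $\hbar$,
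$$\hbar\Omega_1\equiv z^s\,dx/x,\qquad \Omega_2\equiv dz_1dz_2/(z_1-z_2)^2 .$$
This gives the first assertion. Moreover, each $\hbar$-coefficient of the sum in (b) is a power series in the $z_i^{-1}$ that becomes a polynomial after multiplication by a nonzero homogeneous polynomial. It is therefore a polynomial. So the first two conditions for topological type always hold. By (b), the third says that $F\in R[[t]]$. ∎

**Corollary 3.3.** *Let $\Delta_l\in K[w]$ be the monic gcd of the minors of size $r-l$ of $w-A(0)$, with $\Delta_l=1$ for $l\ge r$. Then*
$$\langle\mathcal P\rangle\in\Delta_0+\sum_{l\ge1}x^l\Delta_l\,K[w][[t]].$$

*Proof.* Conjugate $A(x;t)$ so that its constant term is $A(0)$. By multilinearity, the coefficient of $x^l$ in $\det(w-A(x;t))$ is a combination of minors of $w-A(0)$ of size at least $r-l$. ∎

Note that $\Delta_l$ generates the $l$-th Fitting ideal of $K\otimes M/xM$, viewed as a $K[w]$-module with $w$ acting by $D$.

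## 4. A criterion for topological type

When only one time is involved, we write $t=t_1$. Let $\mathcal D=R[[t]][\partial]$. A *ladder pair* is a pair of monic operators $L,Q\in\mathcal D$ of orders $r,s$ such that
$$[L,Q]=\hbar L,\qquad (L,Q)\equiv(\partial^r,\partial^s)\pmod{\hbar,t}.$$
Identify $\mathcal D/t\mathcal D$ with $R[y]$ by $\partial^j\mapsto y^j$. Let $x$ and $D$ act by right multiplication by $L$ and $Q$. This defines an $(r,s)$-connection with basis $1,\dots,y^{r-1}$. A *gauge transformation* $\partial\mapsto\partial+g$, with $g\in(\hbar,t)\subset R[[t]]$, does not change its equivalence class.

**Proposition 4.1.** *An $(r,s)$-connection is of topological type if and only if it is equivalent to the connection of a ladder pair.*

*Proof.* Suppose $F$ has coefficients in $R$. By (S2),
$$v:=\frac{\partial\psi}\psi=z+\hbar^{-1}\bigl(\partial_1F(t-\hbar[z])-\partial_1F(t)\bigr).$$
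Now set $t_2=t_3=\dots=0$. The series $v$ has coefficients in $R[[t]]$, and $v\equiv z$ modulo $(\hbar,t)$ by Proposition 3.2(c). Therefore $\partial^j\psi/\psi=(\partial+v)^j1$ is monic of degree $j$ in $z$, has coefficients in $R[[t]]$, and is congruent to $z^j$.

By (S1), there are differential operators with $x\psi=L\psi$ and $(\hbar\theta+h)\psi=Q\psi$. These equations imply $[L,Q]=\hbar L$. The polynomial parts of $L\psi/\psi$ and $Q\psi/\psi$ are $z^r$ and $h+tz/r$. They determine $L$ and $Q$ by a unitriangular system over $R[[t]]$ that is the identity modulo $(\hbar,t)$. So $(L,Q)$ is a ladder pair, and $y^j\mapsto(\partial^j\psi)|_{t=0}$ is the required equivalence.

Conversely, take a ladder pair and gauge away the coefficient of $\partial^{r-1}$ in $L$. The solutions of $L\psi=z^r\psi$ in $e^{tz/\hbar}K[[t]]((z^{-1}))$ then form a line over $K((z^{-1}))$, spanned by some $\psi=e^{tz/\hbar}(1+O(z^{-1}))$.

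Since $LQ=(Q+\hbar)L$, the series $(Q-\hbar\theta)\psi$ is again a solution. So it equals $(z^s+\cdots)\psi$, with a factor independent of $t$. Rescaling $\psi$ by an element of $1+z^{-1}K[[z^{-1}]]$ removes the negative powers from that factor. We obtain $Q\psi=(\hbar\theta+h)\psi$ with $h$ a monic polynomial. By uniqueness in Lemma 3.1 and (S1), $\psi$ and $L$ are those of §3 at $t_2=t_3=\dots=0$.

The rest is the quasi-classical KP argument, as in [TT]. Taking $r$-th roots of monic operators introduces no negative powers of $\hbar$, and neither does $\hbar^{-1}[\cdot,\cdot]$. By the Lax equations and induction on the degree in $t_2,t_3,\dots$, the operator $L$ has coefficients in $R[[t_1,t_2,\dots]]$. So do the $v_{k,i}$ defined by
$$(L^{k/r})_+=L^{k/r}+\sum_{i\ge1}v_{k,i}L^{-i/r}.$$
By (S2),
$$\sum_{i\geq1} v_{k,i}z^{-i}=\hbar^{-1}\bigl(\partial_kF(t-\hbar[z])-\partial_kF(t)\bigr).$$
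Thus $v_{k,i}+\partial_i\partial_kF/i$ is a $\mathbb C[\hbar]$-linear combination of derivatives of the $\partial_j\partial_kF$ with $j<i$. By induction on $i$, all second derivatives of $F$ have coefficients in $R$. Proposition 3.2(c) finishes the proof. ∎

## 5. Classification of ladder pairs

Put $B=V(\partial)+\kappa t$. The *standard pairs* are
$$\text{I: }\ \kappa=\tfrac1k,\quad Q=B\partial+\alpha,\quad L=\partial^kf(Q);\qquad\text{II: }\ \kappa=-\tfrac1k,\quad Q=\partial B+\alpha,\quad L=B^kf(Q).$$
They are ladder pairs because $[\partial,B]=\kappa\hbar$. Right multiplication by $\partial$ and by $t$ acts on $R[y]$ as $y$ and $\hbar\partial_y$. So their connections are exactly the standard connections. The classification in Theorem B now follows from Proposition 4.1 and the next result.

**Proposition 5.1.** *Every ladder pair is gauge equivalent to a standard pair.*

Modulo $\hbar$, a ladder pair gives symbols $X,Y\in\mathbb C[[t]][y]$ with
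$$\{X,Y\}:=X_yY_t-X_tY_y=X.$$
The symbols of a standard pair are $Y_0=yb$ and $X_0=c^kY_0^m$. Here $b=y^{s-1}+\kappa t$, and $c=y$ in type I while $c=b$ in type II.

**Lemma 5.2.** *Let $\delta X,\delta Y\in\mathbb C[t,y]$ have $y$-degrees less than $r$ and $s$ respectively. Suppose that*
$$\{\delta X,Y_0\}+\{X_0,\delta Y\}=\delta X.\tag{5.1}$$
*Then*
$$\delta X=\{G,X_0\}+c^k\,\delta f(Y_0),\qquad\delta Y=\{G,Y_0\}+\gamma,$$
*where $\gamma\in\mathbb C$, $\deg\delta f<m$, and $G=G_1(t)+G_2(y)$ is a polynomial with $\deg G_2<s$.*

*Proof.* The monomials $y^ib^j$ form a basis of $\mathbb C[t,y]$. They are eigenvectors of $\{\cdot,Y_0\}$ with eigenvalue $\kappa(i-j)$. The eigenspaces for $0$ and $1$ are $\mathbb C[Y_0]$ and $c^k\mathbb C[Y_0]$. So we can write $\delta Y=\{G,Y_0\}+\gamma(Y_0)$ with polynomials $G$ and $\gamma$.

By the Jacobi identity, $E=\delta X-\{G,X_0\}$ satisfies
$$\{E,Y_0\}-E=-X_0\gamma'(Y_0).$$
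The right side has eigenvalue $1$, while the left side has no component of eigenvalue $1$. Hence $\gamma$ is constant and $E=c^k\delta f(Y_0)$ for a polynomial $\delta f$. Since $\{Y_0^i,X_0\}=-ic^kY_0^{m+i-1}$, adding a polynomial in $Y_0$ to $G$ makes $\deg\delta f<m$.

Now $\{G,X_0\}$ and $\{G,Y_0\}$ have $y$-degrees less than $r$ and $s$. The identity
$$G_yX_0=\{G,Y_0\}\,\partial_yX_0-\{G,X_0\}\,\partial_yY_0$$
gives $\deg_yG<s$. Finally, $\{G,Y_0\}=\kappa yG_y-(sy^{s-1}+\kappa t)G_t$ has $y$-degree less than $s$. This forces $G_t$ to be independent of $y$. ∎

*Proof of Proposition 5.1.*

**Step 1: the leading part.** We use a weighted leading-term argument in the style of Dixmier [Dx]. Gauge $X$ so that it has no $y^{r-1}$ term. Give $y$ weight $1$ and $t$ weight $\nu$. Take $\nu>0$ minimal such that all monomials of $X$ have weight $\ge r$ and all monomials of $Y$ have weight $\ge s$. This $\nu$ exists because $(X,Y)|_{t=0}=(y^r,y^s)$ and $X,Y$ are not both independent of $t$. Let $X_0,Y_0$ be the parts of weights $r,s$. By minimality, $(X_0,Y_0)\ne(y^r,y^s)$.

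Euler's identity gives
$$sY_0\,\partial_yX_0-rX_0\,\partial_yY_0=\nu t\{X_0,Y_0\}.$$
If the bracket vanished, monicity would give $X_0^s=Y_0^r$. By coprimality, $X_0$ and $Y_0$ would be powers of one polynomial linear in $y$. By our gauge this polynomial would be $y$, a contradiction.

So $\{X_0,Y_0\}$ is the lowest-weight part of $\{X,Y\}=X$. Hence $\{X_0,Y_0\}=X_0$ and $\nu=s-1$. It follows that $Y_0=y^s+\kappa ty$, after a gauge transformation linear in $t$ if $s=2$. We have $\kappa\ne0$, since $X_0=-sy^{s-1}\partial_tX_0$ is impossible for a nonzero polynomial.

The polynomial $X_0$ is monic, homogeneous, and of eigenvalue $1$ for $\{\cdot,Y_0\}$. So $X_0=y^ib^j$ with $\kappa(i-j)=1$. Thus $(X_0,Y_0)$ is the symbol of a standard pair, with $k=|i-j|$ and $m=\min(i,j)$.

**Step 2: higher weights.** The lowest nonzero correction to $(X_0,Y_0)$ has weights $(r+e,s+e)$ with $e>0$, and it satisfies (5.1). In Lemma 5.2, only $G_1$ can contribute in these weights. Since $\{G_1,\cdot\}=-G_1'(t)\partial_y$, a gauge transformation removes this correction. These transformations converge $t$-adically, so we may assume $(X,Y)=(X_0,Y_0)$.

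**Step 3: higher orders in $\hbar$.** Suppose $(L,Q)$ agrees with a standard pair modulo $\hbar^n$, where $n\ge1$. The coefficient of $\hbar^n$ in the difference satisfies (5.1). Apply Lemma 5.2 to each of its weight components. Each resulting term is produced by one of the following changes:

- $G_1$, by the gauge transformation $\partial\mapsto\partial-\hbar^nG_1'$;
- $G_2$, by $V\mapsto V+\hbar^n\kappa G_2'$;
- $\delta f$, by $f\mapsto f+\hbar^n\delta f$;
- $\gamma$, by $\alpha\mapsto\alpha+\hbar^n\gamma$ together with $f(w)\mapsto f(w-\hbar^n\gamma)$.

We thus obtain agreement modulo $\hbar^{n+1}$. The process converges $\hbar$-adically. ∎

## 6. Existence in Theorem A, and the quantum curve

Let $r=ms+\rho$ with $\rho\in\{1,s-1\}$. Take the standard connection with $k=1$ and $V=y^{s-1}$. It is of topological type by §5. By Proposition 3.2(c), $F\in R[[t]]$ and $F|_{\hbar=0}=O(t^3)$.

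The module $R[y]$ is graded by degree modulo $s$, with $D$ of degree $0$ and $x$ of degree $r$. So $\beta_{ji}=0$ unless $i\equiv j\pmod s$, and (3.1) involves only powers of $z^s$. Hence $h=z^s+h(0)$. The current (3.2) is therefore the current (1.1), with $J_0=rh(0)+\hbar(r-1)/2$.

As an $R[w]$-module, $M$ is free on $1,\dots,y^{s-1}$. The submodule $CM$ is generated by the $Cy^j$ with $0\le j<s$. These elements are
$$\text{I: }\ y,\dots,y^{s-1},\ (w-\alpha)\cdot1;\qquad\text{II: }\ y^{s-1},\ (w-\alpha)\cdot1,\dots,(w-\alpha)y^{s-2}.$$
Since $xM=f(w)\,CM$, we obtain
$$M/xM\cong\bigl(R[w]/((w-\alpha)f)\bigr)^{\rho}\oplus\bigl(R[w]/(f)\bigr)^{s-\rho}.$$
Thus $\Delta_l=p_l$, and Corollary 3.3 gives (1.2). The coefficient of $x^0w^{r-1}$ shows that $J_0$ is the sum of the roots of $p_0$. By Lemma 2.1, the system (1.3) generates an Airy ideal, and its partition function is the $r$-KdV tau function $\tau$.

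Proposition 3.2(b) gives $\Omega_n=\sum_g\hbar^{2g-2+n}\omega_{g,n}$. This completes the proof of Theorem B.

The wave function of [BBKN] is the regularized expression
$$\exp\sum_{n\geq1}\frac1{n!}\int_\infty^z\!\!\cdots\!\int_\infty^z\Bigl(\Omega_n-\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}\Bigr).$$
By Proposition 3.2(b), it equals, up to a constant factor,
$$\tau(-\hbar[z])\;e^{\hbar^{-1}\int h\,dx/x}\;z^{(r-1)/2}\;x'(z)^{-1/2}.$$
Since $\tau(-\hbar[z])=\chi_0$, this is a constant multiple of $\phi_0$. Equation (1.4) is therefore the case $k=1$ of the next lemma.

**Lemma 6.1.** *For a standard connection with $V=y^{s-1}$,*
$$\prod_{l=0}^{s-1}f(\hbar\theta-l\hbar)\prod_{n\in I}\Bigl(\hbar\theta-\alpha-\frac{n\hbar}k\Bigr)\phi_0=x^s\phi_0.$$
*Here $I=\{0,s,\dots,(k-1)s\}$ in type I, and $I=\{0\le n<ks:\ n\not\equiv-1 \bmod s\}$ in type II.*

*Proof.* Put $\lambda=\hbar/k$. From $CD=(D-\lambda)C$ we get $x^s=\prod_{l=0}^{s-1}f(D-l\hbar)\,C^{ks}$. It remains to compute $C^{ks}1$.

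In type I, this follows from $(D-\alpha-n\lambda)y^n=y^{n+s}$.

In type II, the grading gives $C^{ks}1=g(D)1$ for a polynomial $g$. We have the operator identities
$$yD=(D+\lambda)y,\qquad y^nC^n=\prod_{j=1}^n(D-\alpha+j\lambda),$$
and the relation $(D-\alpha+(n+1)\lambda)y^n=y^{n+s}$ in $M$. Multiplying $C^{ks}1=g(D)1$ by $y^{ks}$ gives
$$g(w+ks\lambda)\prod_{j=0}^{k-1}\bigl(w-\alpha+(js+1)\lambda\bigr)=\prod_{j=1}^{ks}(w-\alpha+j\lambda).$$
Hence $g=\prod_{n\in I}(w-\alpha-n\lambda)$. ∎

## 7. Necessity in Theorem A

Let $\varepsilon^2=0$. A *classical system* is defined like a linear system, with $(R,\hbar)$ replaced by $(\mathbb C[\varepsilon],\varepsilon)$. Put $\mathcal V=p_0+\sum_{l\ge1}x^lU_l$ and $J^{(\mu)}=J(\zeta^\mu z)$.

A *classical solution* is a series $F\in\mathbb C[\varepsilon][[t]]$ with $F|_{\varepsilon=0}=O(t^3)$ and the following property. On the graph $J_k=\partial_kF$, $J_{-k}=kt_k$, the commutative product $P=\prod_\mu(w-J^{(\mu)})$ takes values in $\mathcal V$.

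**Lemma 7.1.** *Suppose a classical system has a solution, and put $p_l=u_{l,d_l}$ for $l\ge1$. Then $U_l$ consists of the multiples of $p_l$ of degree $<r$, and $p_l^2$ divides $p_{l-1}p_{l+1}$.*

*Proof.* Use the Poisson bracket $\{J_j,J_k\}=j\delta_{j+k,0}$. Let $\varphi$ be a symmetric polynomial in the $J^{(\mu)}$ with coefficients in $\mathbb C[x^{\pm1}]$, and put $\Phi=[x^0]\varphi$. Then
$$\{\Phi,J^{(\mu)}\}=\theta\bigl(\partial\varphi/\partial J^{(\mu)}\bigr).\tag{7.1}$$

The graph is Lagrangian. So the bracket of two functions that are constant on the graph vanishes on the graph. All sums involved are finite in each Taylor coefficient.

The brackets computed below restrict to polynomials on $\mathcal V$. Coordinates on $\mathcal V$ are the $[x^lw^j]P$ with $a=a(l,j)<0$. By (2.1), on the graph and modulo $\varepsilon$ they equal $\text{const}-|a|t_{|a|}+O(t^2)$. They are therefore algebraically independent, and these brackets vanish on all of $\mathcal V$.

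**Three vector fields.** Take $\varphi$ to be
$$x\sum_\mu J^{(\mu)},\qquad \frac x2\sum_\mu(J^{(\mu)})^2,\qquad \frac16\sum_\mu(J^{(\mu)})^3.$$
By Newton's identities, each $\Phi$ is constant on $\mathcal V$. By (7.1), the corresponding brackets $\{\Phi,P\}$ are
$$-xP',\qquad x(\theta P+rP-wP'),\qquad w\,\theta P-P\cdot\theta[w^{r-1}]P,$$
where the prime denotes $\partial_w$. For every $P\in\mathcal V$, all three must lie in $\sum_{l\ge1}x^lU_l$.

Apply the third to $P=p_0+x^lq$, with $q\in U_l$ of degree $\le r-2$. It gives $wq\in U_l$, which proves the first assertion.

Apply the first two to $P=p_0+x^{l-1}p_{l-1}$, or to $P=p_0$ if $l=1$. They show that $p_{l-1}'$ and $(l-1+r)p_{l-1}-wp_{l-1}'$ lie in $U_l$. Hence
$$p_l\mid p_{l-1}',\qquad p_l\mid p_{l-1}.\tag{7.2}$$

**A bracket at level $l$.** Write $P=\sum_ix^iq_i$, $P_u=P|_{w=u}$ and $P_v=P|_{w=v}$. Partial fractions give
$$\sum_\mu\frac{P_uP_v}{(u-J^{(\mu)})(v-J^{(\mu)})}=\frac{P_uP_v'-P_u'P_v}{u-v},$$
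$$\sum_\mu\theta\Bigl(\frac{P_u}{u-J^{(\mu)}}\Bigr)\frac{P_v}{v-J^{(\mu)}}=\frac{(\theta P_u)P_v'-(\theta P_u')P_v}{u-v}+\frac{(\theta P_u)P_v-P_u\,\theta P_v}{(u-v)^2}.$$
By (7.1), $\{q_l(u),q_l(v)\}$ is the coefficient of $x^{2l}$ in the second expression minus $l$ times the first. Thus
$$\{q_l(u),q_l(v)\}=\sum_{i+j=2l}(i-l)(\partial_v-\partial_u)\frac{q_i(u)q_j(v)}{u-v}.$$
Evaluate this at the point of $\mathcal V$ where $q_{l\pm1}=p_{l\pm1}$ and all other $q_i$ with $i>0$ vanish. The result is $(\partial_u-\partial_v)\mathcal B$, where
$$\mathcal B=\frac{p_{l-1}(u)p_{l+1}(v)-p_{l+1}(u)p_{l-1}(v)}{u-v}.$$

Let $\operatorname{res}$ denote the coefficient of $w^{-1}$ in the expansion at infinity. Put $E_1=1/p_l$ and $E_2=w^{n+1}/p_l$ with $n\ge0$. The functions $\operatorname{res}(E_iq_l)$ vanish on $\mathcal V$, so their bracket vanishes. Integrating by parts gives
$$0=\operatorname{res}_u\operatorname{res}_v\ \mathcal B\cdot\bigl(E_1(u)E_2'(v)-E_1'(u)E_2(v)\bigr).$$
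For any Laurent series $E,\tilde E$ in $w^{-1}$, expansion in $|u|>|v|$ gives
$$\operatorname{res}_u\operatorname{res}_v\ \mathcal B\,E(u)\tilde E(v)=\operatorname{res}\bigl((p_{l-1}E)_{\ge0}\,p_{l+1}\tilde E-(p_{l+1}E)_{\ge0}\,p_{l-1}\tilde E\bigr).$$
By (7.2), the products $p_{l-1}E_i$ and $p_{l-1}E_i'$ are polynomials. Therefore
$$0=\operatorname{res}\bigl(p_{l-1}p_{l+1}(E_1E_2'-E_1'E_2)\bigr)=(n+1)\operatorname{res}\frac{w^np_{l-1}p_{l+1}}{p_l^2}.$$
This holds for all $n\ge0$, so $p_l^2$ divides $p_{l-1}p_{l+1}$. ∎

*End of the proof of Theorem A.* Suppose a linear system generates an Airy ideal, and let $F$ be its solution. Write $r=ms+\rho$ with $0<\rho<s$.

The series $F|_{\hbar=0}$ solves the undeformed classical system. By Lemma 7.1, the sequence $d_l$ is convex. For $0\le n\le s$ we have $d_{s-n}=mn+\lfloor\rho n/s\rfloor$. The $s$ increments of $\lfloor\rho n/s\rfloor$ lie in $\{0,1\}$, are nondecreasing, and sum to $\rho$. So the first $s-\rho$ of them vanish, which means $\rho(s-\rho)<s$. Equivalently, $(\rho-1)(s-\rho-1)<1$. Hence $\rho\in\{1,s-1\}$ and
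$$d_l=m(s-l)_++(\rho-l)_+.$$

Now consider any classical system with a solution. The quotient $f_l=p_{l-1}p_{l+1}/p_l^2$ is monic of degree $m\delta_{l,s}+\delta_{l,\rho}$, and $p_l=1$ for $l\ge s$. Descending induction gives $p_l=f_s^{(s-l)_+}f_\rho^{(\rho-l)_+}$. So the classical system has the form (1.3), with parameters $(w^m+\varepsilon\,\delta f,\ \varepsilon\,\delta\alpha)$.

Suppose our linear system agrees modulo $\hbar^n$ with the system (1.3) for some $(f,\alpha)$. This holds for $n=1$. Let $\tilde F$ be the solution of the latter system, constructed in §6. By Lemma 2.1,
$$F=\tilde F+\hbar^n\delta F+O(\hbar^{n+1}).$$
Subtract the two sets of constraints and take the coefficient of $\hbar^n$. Terms containing a contraction or a higher derivative of $F$ carry an extra factor $\hbar^2$, so they drop out. What remains says that $F|_{\hbar=0}+\varepsilon\,\delta F$ is a classical solution. The $\varepsilon$-part of its system is the order $\hbar^n$ difference of the two linear systems.

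By the previous paragraph, replacing $(f,\alpha)$ by $(f+\hbar^n\delta f,\ \alpha+\hbar^n\delta\alpha)$ gives agreement modulo $\hbar^{n+1}$. Letting $n\to\infty$ proves the theorem. ∎

## 8. Proof of Corollary C

**Part 1.** If $u_{l,j}=w^j$, then $p_1=f^{s-1}(w-\alpha)^{\rho-1}$ is a power of $w$. So $f=w^m$, and $\alpha=0$ if $\rho>1$. These are the conditions of [BBKN].

**Part 2.** Sufficiency follows from (1.4): take the roots of $f$ and $\alpha$ to be $\hbar$ times the initial points of the strings.

For necessity, Theorem B lets us assume that the connection is standard. The equation $\mathcal O\phi_0=\phi_0$ implies that $\eta=\hbar\theta\phi_0/\phi_0$ satisfies $\eta^r(1+O(z^{-s}))=z^{rs}$. So $\eta=z^s+O(1)$.

We first show that $V=y^{s-1}$. Otherwise $V=y^{s-1}+vy^{s-1-e}+\cdots$ with $v\ne0$ and $1\le e<s$. With $m'=m$ in type I and $m'=m+k$ in type II,
$$Dy^j=y^{j+s}+vy^{j+s-e}+\cdots,\qquad xy^j=y^{j+r}+m'vy^{j+r-e}+\cdots.$$
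Let $Y_j\phi_0$ be the image of $y^j$ under the formal solution, so that $Y_j=z^j(1+O(z^{-1}))$ and $Y_0=1$. Choose the least $n\in\{1,\dots,e\}$ for which some $a_j=[z^{j-n}]Y_j$ is nonzero, and take $n=e$ if there is none. Since $\eta=z^s+O(1)$, the two relations give
$$a_j=a_{j+s}+v\delta_{n,e},\qquad a_j=a_{j+r}+m'v\delta_{n,e}.$$
If $n<e$, then $a_j$ has the coprime periods $r$ and $s$. So $a_j=a_0=0$ for all $j$, a contradiction. If $n=e$, computing $a_0-a_{rs}$ in two ways gives $r=sm'$, again a contradiction.

So Lemma 6.1 applies. No nonzero polynomial in $\hbar\theta$ annihilates $\phi_0$. Hence the polynomial in that lemma equals $\prod_i(\hbar\theta-\hbar c_i)$, and all its roots lie in $\hbar\mathbb Z$. Since $0\in I$, this gives $I\subset k\mathbb Z$. If $k\ge2$, then $s\in I$ in both types, so $k$ divides both $s$ and $r$. Thus $k=1$, and the roots split into strings as claimed.

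**Part 3.** Normal ordering has $\{c_i\}=\{0,\dots,r-1\}$. It is obtained from $f=\prod_{i=0}^{m-1}(w-is\hbar)$ and $\alpha=ms\hbar$. The last assertion is contained in part 2. ∎

## 9. Two examples

**The case $(r,s)=(5,3)$.** Here [BBKN] allows no shift. Taking $f=w$ in Theorem A gives an Airy ideal generated by the positive modes together with
$$W^1_0-2\alpha,\quad W^2_0-\alpha^2,\quad W^3_0,\ W^4_0,\ W^5_0,\quad W^3_{-1}-\alpha W^2_{-1}+\alpha^2W^1_{-1},\quad W^4_{-1},\ W^5_{-1},\ W^5_{-2}.$$
The recursion gives $[t_2]\,\partial_1F=[t_1]\,\partial_2F=2\alpha/5$. Without the correction to $W^3_{-1}$, the first coefficient would be $12\alpha/5$ and symmetry would fail.

**The case $r=ms+2$, $m\geq1$.** Take type I with $k=2$, $f=w^m$, $V=y^{s-1}$ and $\alpha=-\hbar/2$, so that $Dy=y^{s+1}$. Put $e_0=1$ and $e_{i+ns}=D^ny^i$ for $1\le i\le s$. Then $xe_j=e_{j+r}$ for $j<s$. In the basis $e_0,\dots,e_{r-1}$ the connection is
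$$\hbar\theta\phi_j=\phi_{j+s}-\tfrac\hbar2\,\delta_{j,0}\,\phi_0.$$
This is the connection of [BBKN] with $S_1=-\hbar/2$ and no other shift. It is of topological type by Theorem B, for instance when $(r,s)=(7,5)$. So the sufficient conditions of [BBKN] for topological type are not necessary, even within their own family of connections.

## References

- [AZ] A. Alexandrov, A. Zabrodin, *Free fermions and tau-functions*, J. Geom. Phys. 67 (2013).
- [BBCCN] G. Borot, V. Bouchard, N. K. Chidambaram, T. Creutzig, D. Noshchenko, *Higher Airy structures, W algebras and topological recursion*, Mem. Amer. Math. Soc. (2024).
- [BBD] G. Borot, V. Bouchard, S. S. Datta, *Partial Airy ideals and coloured blobbed topological recursion*, arXiv:2610.33232.
- [BBKN] R. Belliard, V. Bouchard, R. Kramer, T. Nelson, *Highest weight vectors, shifted topological recursion and quantum curves*, Commun. Math. Phys. (2025), arXiv:2412.09120.
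- [BCGS] V. Bouchard, N. K. Chidambaram, A. Giacchetto, S. Shadrin, *Theta classes: generalized topological recursion, integrability and W-constraints*, arXiv:2505.11291.
- [BE] M. Bergère, B. Eynard, *Determinantal formulae and loop equations*, arXiv:0901.3273.
- [BEM1] R. Belliard, B. Eynard, O. Marchal, *Integrable differential systems of topological type and reconstruction by the topological recursion*, Ann. Henri Poincaré 18 (2017).
- [BEM2] R. Belliard, B. Eynard, O. Marchal, *Loop equations from differential systems on curves*, Ann. Henri Poincaré 19 (2018).
- [Di] L. A. Dickey, *Soliton Equations and Hamiltonian Systems*, 2nd ed., World Scientific, 2003.
- [Dx] J. Dixmier, *Sur les algèbres de Weyl*, Bull. Soc. Math. France 96 (1968).
- [KaS] V. Kac, A. Schwarz, *Geometric interpretation of the partition function of 2D gravity*, Phys. Lett. B 257 (1991).
- [KS] M. Kontsevich, Y. Soibelman, *Airy structures and symplectic geometry of topological recursion*, arXiv:1701.09137.
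- [SS] M. Sato, Y. Sato, *Soliton equations as dynamical systems on infinite dimensional Grassmann manifold*, North-Holland Math. Stud. 81 (1983).
- [TT] K. Takasaki, T. Takebe, *Integrable hierarchies and dispersionless limit*, Rev. Math. Phys. 7 (1995).
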